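\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\HH}{\mathscr H}
\newcommand{\XX}{\mathscr X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf\large Feynman--Kac Formula and Optimal Fall-Off of Bound States for Relativistic Schr\"odinger Operators with Spin 1/2 in Arbitrary Magnetic Fields}
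\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bound states of the relativistic Schr\"odinger operator with spin $1/2$ and positive mass are shown to fall off, in $L^2$ sense, at least as fast as the Green function of the free relativistic operator in one dimension. The magnetic field need only be locally integrable, and the constants do not depend on it. Pointwise estimates are obtained for growing and for decaying potentials. Both the exponential rates and the powers in front of them are attained in a constant field. A Feynman--Kac formula, in general only conditionally convergent, is proved for the same fields and every mass.
\end{abstract}

\section{Introduction}

Hiroshima, Ichinose and L\H{o}rinczi \cite{HIL13}, continuing \cite{HIL12}, studied the operator $H+V$ with
\begin{equation}\label{H}
H=\sqrt{(p-a)^2-\sigma\cdot b+m^2}-m .
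\end{equation}
Here $p=-i\nabla$, $a$ is a vector potential, $b$ is a magnetic field, and $\sigma$ is the vector of Pauli matrices. We speak of the \emph{Pauli case} when $b=\nabla\times a$; then $H=\sqrt{(\sigma\cdot(p-a))^2+m^2}-m$. They gave a path integral representation of $e^{-t(H+V)}$ for fields that are relatively bounded with respect to the Laplacian. From it they derived exponential decay of a bound state $\vp$ with energy $E$, provided that
\begin{equation}\label{old1}
m_*:=\|b_3\|_\infty+\|(b_1^2+b_2^2)^{1/2}\|_\infty<m^2/2 .
\end{equation}
For potentials tending to zero the rate is left unspecified, and it is required in addition that
\begin{equation}\label{old2}
m-\sqrt{m^2-2m_*}<-2E .
\end{equation}
Thus strong fields and weakly bound states are excluded.

In this paper we remove these restrictions and find the best decay estimate that holds for all fields. Consider the Pauli case with $m>0$, $a\in L^2_{\rm loc}$ and $b\in L^1_{\rm loc}$. For compactly supported $V$, Theorem \ref{main} gives
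\begin{equation}\label{summary}
\|1_{\{|x|>r\}}\vp\|\le C
\begin{cases}
e^{-r\sqrt{m^2-(m+E)^2}}, & -m<E<0,\\
r^{-1/2}e^{-mr}, & E=-m,\\
r^{-3/2}e^{-mr}, & E<-m .
\end{cases}
\end{equation}
The theorem also covers long-range potentials. The last bound holds whenever $\liminf_{|x|\to\infty}V>E+m$, in particular for confining potentials, and its pointwise form is
\begin{equation}\label{summary2}
|\vp(x)|\le C\,\frac{(1+\sup_{|y-x|<1}|b(y)|)^{3/4}}{1+\inf_{|y-x|<1}V_+(y)}\;|x|^{-3/2}e^{-m|x|}.
\end{equation}
By Theorem \ref{sharp} all these bounds are attained in any non-zero constant field. Theorem \ref{FK} extends the Feynman--Kac formula to locally integrable fields of arbitrary growth.

Without a magnetic field, the exponential rates in \eqref{summary} are due to Carmona, Masters and Simon \cite{CMS}. In that case the ground state behaves like $|x|^{-5/2}e^{-m|x|}$ when $E<-m$, see \cite{KSS} and the references there, and like this function divided by $V$ for regular confining potentials \cite{KS,KL}. These results rest on positivity of the semigroup. For spinless magnetic operators see \cite{IP}. The closest results with spin concern two related models. Matte and Stockmeyer \cite{MS} proved pointwise decay for no-pair operators with smooth vector potentials of subexponential growth. K\"onenberg and Matte \cite{KM} proved $L^2$ decay in the semi-relativistic Pauli--Fierz model, including the critical Coulomb coupling, which we do not treat. Both papers obtain every exponential rate strictly below the one in \eqref{summary}. What is added here is the endpoint rate, the optimal powers and the factor $1/V$, for rough and arbitrarily large fields. Feynman--Kac formulae for non-relativistic operators with singular matrix potentials are given in \cite{Gu}; a recent treatment of relativistic Pauli operators with bounded fields is \cite{Sa}.

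We never estimate the spin term by its modulus on a large scale. Instead we combine Agmon's method \cite{Ag} with the extension of the square root to a half-space, cf.\ \cite{CS}. Agmon estimates for square-root operators appear in \cite{HP}, and Proposition \ref{agmon} is closely related to the inequality $\Re[e^F|D|e^{-F}]\ge(D^2-|\nabla F|^2)^{1/2}$ for Dirac operators in \cite{KM}. The powers in \eqref{summary} come from a weight that depends on the extension variable. It yields half of the power for the bound state and half for a dual solution. The halves are joined by a flux identity, similar to those used in tunnelling problems \cite{HS}.

The paper is arranged as follows. Section 2 contains the definitions. In Section 3 we prove the Feynman--Kac formula. Section 4 gives the decay estimates, including a polynomial bound for $m=0$. Section 5 shows that they are optimal and records what remains open.

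\section{Relativistic Schr\"odinger operator with spin $1/2$}

\subsection{Definitions}

Let $\HH=L^2(\R^3;\mathbb C^2)$, identified with $L^2(\R^3\times\{1,-1\})$. Inner products are antilinear in the first argument. We write $C_0^\infty=C_0^\infty(\R^3;\mathbb C^2)$, and $\Ball_x$ is the open unit ball centred at $x$.

\begin{assumption}[\textbf{Magnetic field}]\label{A1}
The vector fields $a\in L^2_{\rm loc}$ and $b\in L^1_{\rm loc}$ are real, $m\ge0$, and the form
\begin{equation}\label{q}
\fq(f)=\int_{\R^3}\big(|(p-a)f|^2-\bar f\cdot(\sigma\cdot b)f+m^2|f|^2\big)\,dx,\qquad f\in C_0^\infty,
\end{equation}
is closable and satisfies $\fq(f)\ge M^2\|f\|^2$ for some $M\ge0$.
\end{assumption}

In the Pauli case $\fq(f)=\|\sigma\cdot(p-a)f\|^2+m^2\|f\|^2$. Hence closability and the lower bound are automatic, with $M=m$. The fields of \cite{HIL13}, where $b$ is independent of $a$, also satisfy the assumption.

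We denote the closure of the form again by $\fq$. Let $K\ge M$ be the self-adjoint operator with $D(K)=D(\fq)$ and $\fq(f)=\|Kf\|^2$. Put $H=K-m$ and $\fk(f)=\|K^{1/2}f\|^2$.

\begin{assumption}[\textbf{External potential}]\label{A2}
$V=V_+-V_-\in L^1_{\rm loc}$ is real, and $V_-$ is form bounded with respect to $K$ with relative bound less than $1$.
\end{assumption}

Let $Q$ be the closure of $C_0^\infty$ in $D(K^{1/2})\cap D(V_+^{1/2})$. We define $H+V$ by the closed form $\fk-m+V$ on $Q$. Both assumptions are in force throughout.

\subsection{Localization}

Call $f\in\HH$ \emph{elementary} if it is bounded, has compact support and satisfies $(p-a)f\in L^2$. Such an $f$ lies in $H^1$, and its mollifications converge to it in $H^1$ and boundedly almost everywhere. Therefore $f\in D(K)\cap Q$, and $\fq(f)$ is given by the integral \eqref{q}.

\begin{lemma}\label{ims}
Let $\chi$ be a bounded real Lipschitz function. Multiplication by $\chi$ is bounded on $D(K)$, $D(K^{1/2})$ and $Q$, with norms controlled by $\|\chi\|_\infty+\|\nabla\chi\|_\infty$. For $f\in D(K)$,
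\begin{equation}\label{IMS}
\Re\fq(\chi^2f,f)=\fq(\chi f)-\big\||\nabla\chi|f\big\|^2 .
\end{equation}
If $\chi_1,\chi_2$ are two such functions with $\chi_1\chi_2=0$, then $\fq(\chi_1f,\chi_2g)=0$ for $f,g\in D(K)$.
\end{lemma}

\begin{proof}
For $f,g\in C_0^\infty$ all products are elementary, and both identities follow from the product rule. If $\chi^2\le1/2$, add \eqref{IMS} for $\chi$ and for $\sqrt{1-\chi^2}$. Since $\fq\ge0$, this gives $\fq(\chi f)\le\fq(f)+2\||\nabla\chi|f\|^2$. The statements on $D(K)$ follow by scaling and density, and boundedness on $D(K^{1/2})$ by interpolation. Finally $\chi C_0^\infty\subset Q$, so $\chi Q\subset Q$.
\end{proof}

\subsection{Stochastic processes}

We use the three independent processes of \cite{HIL13}: a Brownian motion $(B_s)$ in $\R^3$, a Poisson process $(N_s)$ of intensity one, and a subordinator $(T_t)$ with
\[
\mathbb E[e^{-uT_t}]=e^{-t(\sqrt{2u+m^2}-m)},\qquad u\ge0 .
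\]
Put $\theta_s=\theta_0(-1)^{N_s}$ and $q_t=(B_{T_t},\theta_{T_t})$. The expectation over $N$ alone is $\mathbb E_N$, and
\[
\mathbf E[\,\cdot\,]=\sum_{\theta=\pm1}\int_{\R^3}dx\;\mathbb E[\,\cdot\mid B_0=x,\ \theta_0=\theta].
\]
When $\nabla\cdot a\in L^1_{\rm loc}$, the functional
\[
Z_s=\exp\Big(s-i\int_0^sa(B_r)\circ dB_r+\frac12\int_0^s\theta_rb_3(B_r)\,dr\Big)
\prod_{\substack{0<r\le s\\ N_r\ne N_{r-}}}\frac{b_1(B_r)-i\theta_{r-}b_2(B_r)}2
\]
is defined almost surely for almost every starting point. The product form allows $b$ to have zeros. For $f,g\in\HH$ and $t>0$, the integrand of \cite{HIL13} is
\[
\Xi=\overline{f(q_0)}\,g(q_t)\,Z_{T_t}\,e^{-\int_0^tV(B_{T_s})\,ds}.
\]

\section{Feynman--Kac-type representation}

In this section, and only here, we add the following condition.

\begin{assumption}\label{A3}
$\nabla\cdot a\in L^1_{\rm loc}$, and $V_-$ is form bounded with respect to $\sqrt{-\Delta}$ with relative bound less than $1$.
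\end{assumption}

In general $\Xi$ is not integrable. Take the Pauli case with $b=(0,0,b_0)$ and $V=0$, and let $f,g\neq0$ have spin up. Then $\mathbf E|\Xi|=\mathbb E[e^{b_0T_t/2}(|f|,e^{T_t\Delta/2}|g|)]$. This is infinite when $b_0>m^2$, because the density of $T_t$ decays like $s^{-3/2}e^{-m^2s/2}$. A summation method is therefore necessary.

Besides monotone convergence for forms, we use three known facts.
\begin{enumerate}
\item[(F1)] For $a\in L^2_{\rm loc}$ with $\nabla\cdot a\in L^1_{\rm loc}$, one has $e^{-s(p-a)^2/2}g(x)=\mathbb E^x[e^{-i\int_0^sa(B_r)\circ dB_r}g(B_s)]$ almost everywhere \cite{HIL12}.
\item[(F2)] For $a\in L^2_{\rm loc}$ and $0\le Y\in L^1_{\rm loc}$, the space $C_0^\infty$ is a core for the maximal form of $(p-a)^2+Y$ \cite{LS}.
\item[(F3)] If $\mathfrak t_n\ge\mathfrak t$ are densely defined, closed, semibounded forms and $\mathfrak t_n\to\mathfrak t$ on a core of $\mathfrak t$, then the associated operators converge in strong resolvent sense \cite[Theorem VIII.3.6]{Ka}.
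\end{enumerate}

\subsection{Damped magnetic field}

Put $|b|_1=|b_1|+|b_2|+|b_3|$ and
\[
Y_n=|b|_1\,1_{\{|b|_1>n\}},\qquad P_n=Y_n-\tfrac12\sigma\cdot b,\qquad Z^{(n)}_s=Z_s\,e^{-\int_0^sY_n(B_r)dr}.
\]
Then $\frac12Y_n-\frac n2\le P_n\le\frac32Y_n+\frac n2$. Let $h_n=\frac12(p-a)^2+P_n$ be the form sum. By (F2) it has $C_0^\infty$ as a form core. Hence $2h_n+m^2\ge K^2$, and $K_n:=(2h_n+m^2)^{1/2}\ge K$. Lemma \ref{ims} holds for $K_n$ with the same proof.

\begin{lemma}\label{nonrel}
We have $\mathbb E_N|Z_s^{(n)}|\le e^{ns/2}$ and
$(f,e^{-sh_n}g)=\mathbf E[\overline{f(B_0,\theta_0)}g(B_s,\theta_s)Z_s^{(n)}]$.
\end{lemma}

\begin{proof}
For $c\ge0$, the mean of $\prod c(r)$ over the jump times $r\le s$ is $\exp\int_0^s(c-1)dr$. Thus $\mathbb E_N|Z_s|\le\exp(\frac12\int_0^s|b|_1(B_r)dr)$, which gives the bound.

Let $b$ be bounded and fix a Brownian path. Conditioning on the jump times shows that the matrix $\mathbb E_N[1_{\{\theta_s=\theta'\}}Z_s^{(n)}\mid\theta_0=\theta]$ equals $e^{-i\int_0^sa\circ dB}$ times the time-ordered exponential of $-P_n(B_r)$. By (F1) and the Markov property, its expansion gives the Dyson series of $e^{-sh_n}$.

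In general, replace $b$ by $b1_{\{|b|_1\le k\}}$ with $k\ge n$. The potentials $P_n1_{\{|b|_1\le k\}}$ increase to $P_n$, so the semigroups converge strongly. The path integrals converge by dominated convergence, applied first to $\mathbb E_N$ for a fixed Brownian path and then, with the bound $e^{ns/2}$, to the remaining integrations.
\end{proof}

For $\Re z\ge0$ put
\[
G_n(z)=(K_n-m+V)+\big(\sqrt{K_n^2+2z}-K_n\big),
\]
where the first term is the form sum on $D(K_n^{1/2})\cap D(V_+^{1/2})$. Since $K_n\ge K$, this term is bounded below by a constant $-c_0$ independent of $n$. By the spectral theorem the second term is accretive and has norm at most $|2z|^{1/2}$. It is norm continuous for $\Re z\ge0$ and analytic for $\Re z>0$. Consequently $\Phi_n(z)=(f,e^{-tG_n(z)}g)$ has the same continuity and analyticity, and Duhamel's formula gives
\begin{equation}\label{Phi}
|\Phi_n(z)|\le e^{c_0t}\|f\|\|g\|,\qquad |\Phi_n(z)-\Phi_n(0)|\le te^{c_0t}|2z|^{1/2}\|f\|\|g\|.
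\end{equation}
Let $\Xi_n$ be $\Xi$ with $Z$ replaced by $Z^{(n)}$.

\begin{lemma}\label{largez}
For $\Re z\ge n/2$ we have $\Phi_n(z)=\mathbf E[e^{-zT_t}\Xi_n]$, and the integral converges absolutely.
\end{lemma}

\begin{proof}
By Lemma \ref{nonrel} and the field-free Feynman--Kac formula \cite{CMS},
\[
\mathbf E|e^{-zT_t}\Xi_n|\le2\big(|f|,e^{-t(\sqrt{-\Delta+m^2}-m-V_-)}|g|\big)<\infty .
\]
By analyticity we may take $z$ real. Then $h_n+z\ge0$ and $\mathbb E[e^{-T_t(h_n+z)}]=e^{-t(\sqrt{K_n^2+2z}-m)}$. For bounded $V$, expand $e^{-\int V}$ in powers of $V$. Lemma \ref{nonrel}, the Markov property and the independent increments of $T$ identify the result with the Dyson series of $e^{-tG_n(z)}$. For general $V$, apply this to $\max(\min(V,k),-l)$ and let $k\to\infty$, then $l\to\infty$. Use monotone convergence for forms on the left and dominated convergence on the right.
\end{proof}

\begin{lemma}\label{conv}
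$\Phi_n(0)\to(f,e^{-t(H+V)}g)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We first show that $C_0^\infty$ is dense in $Q_n=D(K_n^{1/2})\cap D(V_+^{1/2})$. By Lemmas \ref{nonrel} and \ref{largez}, with $V_+$ in place of $V$, the semigroup $e^{-tG_n(n)}$ preserves $L^2\cap L^\infty$. So bounded functions are dense in $Q_n$. Let $\chi$ be a smooth cutoff equal to $1$ near the origin. For $\psi\in Q_n$, Lemma \ref{ims} shows that $\chi(\cdot/R)\psi\to\psi$ weakly in $Q_n$. Hence bounded functions of compact support are dense.

For such a $\psi$ choose a smooth cutoff with $\chi\psi=\psi$. As $s\downarrow0$, the functions $\chi e^{-sh_n}\psi$ converge to $\psi$ in $D(K_n^{1/2})$. They are uniformly bounded by Lemma \ref{nonrel}, so they also converge in $D(V_+^{1/2})$. They are elementary, and mollification proves the density.

It follows that $Q_n\subset Q$ and $G_n(0)\ge H+V$. For $\psi\in C_0^\infty$ we have $\|K_n\psi\|^2\to\fq(\psi)$. By (F3), $K_n^2\to K^2$ in strong resolvent sense. The spectral measures of $K_n$ in the state $\psi$ thus converge weakly and have bounded second moments, so $(\psi,K_n\psi)\to\fk(\psi)$. A second application of (F3) completes the proof.
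\end{proof}

\subsection{Arbitrary magnetic field}

\begin{theorem}[\textbf{Feynman--Kac formula: arbitrary magnetic field}]\label{FK}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3},
\begin{equation}\label{FKF}
(f,e^{-t(H+V)}g)=\lim_{n\to\infty}\mathbf E\Big[\exp\Big(-\frac{T_t^2}n-\int_0^{T_t}Y_n(B_s)\,ds\Big)\,\Xi\Big],
\end{equation}
and each integral on the right converges absolutely. If $\mathbf E|\Xi|<\infty$, the limit equals $\mathbf E[\Xi]$.
\end{theorem}

\begin{proof}
For every real $c$,
\[
e^{-T^2/n}=\sqrt{\frac n{4\pi}}\int_\R e^{n(c+iy)^2/4}e^{-(c+iy)T}\,dy .
\]
Take $c=n$. Lemma \ref{largez} and Fubini's theorem give absolute convergence and the first equality in
\[
\mathbf E[e^{-T_t^2/n}\Xi_n]=\sqrt{\frac n{4\pi}}\int_\R e^{n(c+iy)^2/4}\Phi_n(c+iy)\,dy
=\sqrt{\frac n{4\pi}}\int_\R e^{-ny^2/4}\Phi_n(iy)\,dy .
\]
The second equality is a shift of contour, justified by \eqref{Phi}. Again by \eqref{Phi}, the last expression is $\Phi_n(0)+O(n^{-1/4})$. Lemma \ref{conv} now gives \eqref{FKF}. The damping factor increases to $1$ almost everywhere, which proves the last statement.
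\end{proof}

\section{Fall-off of bound states}

Let $(H+V)\vp=E\vp$, and put
\[
\lambda=E+m,\qquad W=V-\lambda,\qquad \cN^2=\int_{\R^3}(1+V_-)|\vp|^2dx<\infty .
\]
The eigenvalue equation reads $\fk(\psi,\vp)+(\psi,W\vp)=0$ for all $\psi\in Q$. We assume $M>0$ except in Section \ref{massless}.

\subsection{Extension to a half-space}

Let $\XX$ be the space of all $v\in H^1((0,\infty);\HH)\cap L^2((0,\infty);D(K))$ with $v(0)\in Q$. We regard $v$ as a function of $(x,t)$. For such functions $\nabla$ is the gradient in all four variables, and $\iint$ is the integral over $\R^3\times(0,\infty)$. For real $U$ with $|U|\le C(1+|V|)$ define
\[
\cE_U(\zeta,v)=\int_0^\infty\big[(\zeta'(t),v'(t))+\fq(\zeta(t),v(t))\big]dt+(\zeta(0),Uv(0)),\qquad \cE_U(v)=\cE_U(v,v).
\]
For $w\in H^1(0,\infty)$ and $k\ge0$ we have
\begin{equation}\label{trace}
k\sup_t|w(t)|^2\le\int_0^\infty(|w'|^2+k^2|w|^2)\,dt .
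\end{equation}
With the spectral theorem this gives $\fk(v(0))\le\cE_0(v)$ and $M\|v(t)\|^2\le\cE_0(v)$. An integration by parts shows that for $\psi\in Q$
\begin{equation}\label{ext}
e^{-tK}\psi\in\XX,\qquad \cE_0(\zeta,e^{-tK}\psi)=\fk(\zeta(0),\psi)\quad(\zeta\in\XX).
\end{equation}
In particular $u(t)=e^{-tK}\vp$ satisfies
\begin{equation}\label{weak}
\cE_W(\zeta,u)=0\qquad(\zeta\in\XX).
\end{equation}

By Lemma \ref{ims} and the product rule in $t$, bounded real Lipschitz functions of $(x,t)$ act on $\XX$, and
\begin{gather}
\Re\cE_U(\chi^2v,v)=\cE_U(\chi v)-\iint|\nabla\chi|^2|v|^2,\label{IMS2}\\
\cE_U(\chi_1\zeta,\chi_2v)=0\quad\text{if }\chi_1\chi_2=0.\label{local}
\end{gather}
Take $\chi=e^F$ with $F$ bounded and Lipschitz, and use $\fq\ge M^2$. With $w=e^Fv$ we obtain
\begin{equation}\label{basic}
\Re\cE_U(e^{2F}v,v)\ge\int_{\R^3}\Big\{\int_0^\infty\big(|\partial_tw|^2+(M^2-|\nabla F|^2)|w|^2\big)dt+U(x)|w(x,0)|^2\Big\}dx .
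\end{equation}
The magnetic field does not appear on the right.

\subsection{Upper estimates in $L^2$}

\begin{proposition}\label{agmon}
Let $\rho\ge0$ be a Lipschitz function on $\R^3$ such that, almost everywhere, $|\nabla\rho|^2\le(M^2-W_-^2)_+$ and $\rho=0$ on $\{W<-M\}$. Then for all $s,t\ge0$,
\[
\int_{\{\rho>s\}}(M-W_-)|u(x,t)|^2dx\le e^{-2s}\int_{\R^3}(W+M)_-|\vp|^2dx .
\]
\end{proposition}

\begin{proof}
Use \eqref{basic} with $v=u$, $U=W$ and $F=\min(\rho,s)$. The left side vanishes by \eqref{weak}. We estimate the expression in braces by \eqref{trace}. On $\{W<-M\}$ we have $F=0$ and $\nabla F=0$, so it is at least $(M+W)|\vp|^2$. On $\{W\ge-M\}$ it is non-negative, since $M^2-|\nabla F|^2\ge W_-^2$. On the subset $\{\rho>s\}$ we have $F=s$, so it is at least $(M-W_-)e^{2s}|u(x,t)|^2$.
\end{proof}

This cannot give more than $e^{-M|x|}$. To go further we let the weight depend on $t$.

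\begin{lemma}\label{weight}
Let $\kappa\in\{0,1\}$, $\delta>0$ and $U\ge\kappa\delta$. Let $\Gamma\subset\R^3$ be closed and non-empty, let $d(x)=\operatorname{dist}(x,\Gamma)$, and let $s\ge1/M$. There is a bounded Lipschitz function $F$ such that $F\le C$ on $\Gamma\times[0,1]$ and
\[
\iint_{\{d\ge s\}}|v|^2\le Cs^{-\kappa-1/2}e^{-2Ms}\,\Re\cE_U(e^{2F}v,v)\qquad(v\in\XX).
\]
The constant $C$ depends only on $M$ and $\delta$.
\end{lemma}

\begin{proof}
Put
\[
r=d(x)+\frac1M,\quad \tau=t+\frac1\delta,\quad \varrho=\sqrt{r^2+\tau^2},\quad c=\frac r\varrho,\quad \xi=\frac{r+\varrho}2 .
\]
Then $r\le\xi\le\varrho$ and $|\nabla\xi|^2\le(1+c)/2=\xi/\varrho$. Define an increasing function $\phi$ on $[1/M,\infty)$ by
\[
\phi(1/M)=0,\qquad \phi'(\xi)^2=M^2+\Big(\kappa+\frac12\Big)\frac M\xi-\frac1{\xi^2}.
\]
Thus $2\phi(\xi)=2M\xi+(\kappa+\frac12)\log\xi+O(1)$. Let $F=\phi(\min(\xi,s))$. It is bounded on $\Gamma\times[0,1]$ independently of $s$ and $\Gamma$. On $\{\xi<s\}$,
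\begin{equation}\label{gradF}
|\nabla F|^2\le M^2\frac{1+c}2+\Big(\kappa+\frac12\Big)\frac M\varrho-\frac1{\varrho^2}.
\end{equation}

Next let $\beta=M\tau/(2\varrho)-\kappa/\tau$. Expanding $\int_0^\infty|\partial_tw+\beta w|^2dt\ge0$ gives
\[
\int_0^\infty|\partial_tw|^2dt\ge\int_0^\infty(\partial_t\beta-\beta^2)|w|^2dt+\beta(x,0)|w(x,0)|^2 .
\]
Since $\beta(x,0)\ge-\kappa\delta\ge-U(x)$, inequality \eqref{basic} yields
\[
\Re\cE_U(e^{2F}v,v)\ge\iint J\,e^{2F}|v|^2,\qquad J=M^2-|\nabla F|^2+\partial_t\beta-\beta^2 .
\]
Using $\kappa^2=\kappa$ we find
\[
\partial_t\beta-\beta^2=\frac{Mc^2}{2\varrho}+\frac{\kappa M}\varrho-\frac{M^2(1-c^2)}4 .
\]
On $\{\xi<s\}$, \eqref{gradF} and $(1-c^2)/2\le1-c$ now give
\[
J\ge\frac{M^2(1-c)^2}4-\frac{M(1-c^2)}{2\varrho}+\frac1{\varrho^2}\ge\Big(\frac{M(1-c)}2-\frac1\varrho\Big)^2\ge0 .
\]
On $\{\xi\ge s\}$, which contains $\{d\ge s\}$, we have $F=\phi(s)$ and $J\ge3M^2/4$ almost everywhere. The lemma follows.
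\end{proof}

\begin{lemma}\label{flux}
Let $U\ge0$, $f\in\HH$ and $t_1\ge0$. Let $v_1,v_2\in\XX$ satisfy
\begin{enumerate}
\item[(a)] $\cE_U(\zeta,v_1)=0$ whenever $\zeta\in\XX$ and $\zeta(0)$ vanishes on $\{|x|\le R\}$;
\item[(b)] $\cE_U(v_2,\zeta)=(f,\zeta(t_1))$ for all $\zeta\in\XX$.
\end{enumerate}
Let $\vartheta(x,t)$ be locally Lipschitz, with gradient bounded on $\Sigma=\{|\vartheta|\le3\}$. Suppose that $\vartheta\le-3$ on $\{|x|\le R\}\times\{0\}$ and $\vartheta\ge3$ on $\operatorname{supp}f\times\{t_1\}$. Then
\[
|(f,v_1(t_1))|^2\le\iint_\Sigma|\nabla\vartheta|^2|v_1|^2\cdot\iint_\Sigma|\nabla\vartheta|^2|v_2|^2 .
\]
\end{lemma}

\begin{proof}
Put $\chi_j=\min(1,(\vartheta-j)_+)$, $\eta_1=\chi_0-\chi_2$ and $\eta_2=\chi_{-1}-\chi_1$. By (b), $(f,v_1(t_1))=\cE_U(v_2,\chi_0v_1)$. Insert
\[
v_2=(1-\chi_{-1})v_2+\eta_2v_2+\chi_1v_2
\]
and use \eqref{local}. The first term contributes nothing, because $(1-\chi_{-1})\chi_0=0$. Since $\chi_1(1-\chi_0)=0$, the third contributes $\cE_U(\chi_1v_2,v_1)$, which is zero by (a). Since $\eta_2\chi_2=0$, we are left with
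\[
(f,v_1(t_1))=\cE_U(\eta_2v_2,\eta_1v_1).
\]
Both $\eta_i$ vanish where $|\vartheta|\ge3$. Hence (a), (b) and \eqref{IMS2} give $\cE_U(\eta_iv_i)=\iint|\nabla\eta_i|^2|v_i|^2$. Moreover $|\nabla\eta_i|\le1_\Sigma|\nabla\vartheta|$. The Schwarz inequality for the non-negative form $\cE_U$ completes the proof.
\end{proof}

\begin{proposition}\label{power}
Let $\kappa\in\{0,1\}$, $\delta>0$, and suppose that $W\ge\kappa\delta$ for $|x|>R$. Then for $r\ge1$,
\[
\sup_{0\le t\le1}\|1_{\{|x|>r\}}u(t)\|\le C\cN r^{-\kappa-1/2}e^{-Mr},
\]
where $C$ depends only on $M,\lambda,\delta$ and $R$.
\end{proposition}

\begin{proof}
Since $\|u(t)\|\le\cN$, we may assume that $r$ is large. Let $U=\max(W,\kappa\delta)$. Then $U-W$ vanishes for $|x|>R$, and $0\le U-W\le C(1+V_-)$. By \eqref{weak},
\begin{equation}\label{source}
\cE_U(\zeta,u)=(\zeta(0),(U-W)\vp)\qquad(\zeta\in\XX).
\end{equation}
Take $\vartheta=|x|-r/2$, so that $\Sigma=\{||x|-r/2|\le3\}$, and put $s=r/2-3-R$. Lemma \ref{weight} with $\Gamma=\{|x|\le R\}$ and \eqref{source} give
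\[
\iint_\Sigma|u|^2\le C\cN^2r^{-\kappa-1/2}e^{-Mr}.
\]

Let $t_1\in[0,1]$, and let $f$ be a unit vector supported in $\{|x|\ge r\}$. The form $\cE_U$ makes $\XX$ a Hilbert space, and $M\|\zeta(t_1)\|^2\le\cE_U(\zeta)$. By the Riesz theorem there is $v\in\XX$ with $\cE_U(v,\zeta)=(f,\zeta(t_1))$ for all $\zeta$. Taking $\zeta=v$ shows that $\|v(t_1)\|\le1/M$. Apply Lemma \ref{weight} with $\Gamma=\{|x|\ge r\}$. As $\Re\cE_U(e^{2F}v,v)=\Re(f,e^{2F}v(t_1))\le C$, we get
\[
\iint_\Sigma|v|^2\le Cr^{-\kappa-1/2}e^{-Mr}.
\]
Lemma \ref{flux}, with $v_1=u$ and $v_2=v$, gives $|(f,u(t_1))|\le C\cN r^{-\kappa-1/2}e^{-Mr}$.
\end{proof}

\subsection{Pointwise upper estimates}

\begin{proposition}\label{point}
Let $x_0$ be a Lebesgue point of $\vp$. Suppose that $|b|\le b_0$ and $W\ge\Lambda$ almost everywhere on $\Ball_{x_0}$, where $\Lambda\ge-M$. Then
\[
|\vp(x_0)|\le C\,\frac{(1+b_0)^{3/4}}{1+\Lambda_+}\,S,\qquad S=\sup_{0\le t\le1}\|1_{\Ball_{x_0}}u(t)\|,
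\]
with $C$ depending only on $M$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\medskip\noindent
\textbf{\emph{Step 1: an $L^2$ bound near $t=0$.}}
Let $\eta=\min(1,2(1-|x-x_0|)_+)$ and $g(t)=\|\eta^2u(t)\|$. We claim that
\begin{equation}\label{g}
g(t)\le10S\Big(\frac1{1+\Lambda_+}+t\Big),\qquad 0\le t\le1 .
\end{equation}
For $0<t\le1$ we have $u''=K^2u$. By \eqref{IMS}, $|\nabla\eta^2|\le4\eta$ and $\|\eta u\|^2\le gS$,
\[
\tfrac12(g^2)''=\|\eta^2u'\|^2+\Re\fq(\eta^4u,u)\ge\|\eta^2u'\|^2-16gS .
\]
The function $g_\eps=(g^2+\eps^2)^{1/2}$ satisfies $|g_\eps'|\le\|\eta^2u'\|$, hence $g_\eps''\ge-16S$. So $g+8St^2$ is convex on $[0,1]$, and $g(t)\le g(0)+9St$.

As $t\downarrow0$ we have $u(t)\to\vp$ in $D(K^{1/2})$. Therefore
\[
\tfrac12(g^2)'(t)=-\Re\fk(\eta^4u(t),u(t))\longrightarrow\int W\eta^4|\vp|^2dx\ge\Lambda g(0)^2 .
\]
If $g(0)>0$, this gives $\Lambda g(0)\le g'(0+)\le9S$. Together with $g(0)\le S$ it proves \eqref{g}.

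\medskip\noindent
\textbf{\emph{Step 2: Kato's inequality.}}
For $\chi\in C_0^\infty(\Ball_{x_0})$ and $\psi\in C_0^\infty$ we have $\|(p-a)\chi\psi\|^2\le\fq(\chi\psi)+b_0\|\chi\psi\|^2$. By density, $\nabla_au=((\nabla_x-ia)u,\partial_tu)$ is locally square integrable in $\Omega=\Ball_{x_0}\times[0,\infty)$, and there $\fq$ is given by its integral expression.

Put $w_\eps=(|u|^2+\eps^2)^{1/2}$. Then $w_\eps\nabla w_\eps=\Re(\bar u\cdot\nabla_au)$, so $|\nabla w_\eps|\le|\nabla_au|$. Let $\zeta\ge0$ be Lipschitz with compact support in $\Omega$. The function $\psi=\zeta u/w_\eps$ is bounded and compactly supported, and $\nabla_a\psi\in L^2$. Thus $\psi\in H^1$, and mollification in $x$ shows that $\psi\in\XX$. We have
\[
\Re\big(\overline{\nabla_a\psi}\cdot\nabla_au\big)=\nabla\zeta\cdot\nabla w_\eps+\frac\zeta{w_\eps}\big(|\nabla_au|^2-|\nabla w_\eps|^2\big)\ge\nabla\zeta\cdot\nabla w_\eps .
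\]
Insert $\psi$ in \eqref{weak} and let $\eps\to0$. This gives
\[
\iint\nabla\zeta\cdot\nabla|u|+\Lambda\int_{t=0}\zeta|u|\le b_0\iint\zeta|u| .
\]
By density the same holds for $0\le\zeta\in H^1$ with compact support in $\Omega$.

\medskip\noindent
\textbf{\emph{Step 3: rescaling.}}
Let $\ell=\frac12(1+b_0+M^2)^{-1/2}$, $w(x,t)=|u(x_0+\ell x,\ell t)|$, and $\mathcal C_r=\{|x|<r,\ 0<t<r\}$. For test functions $\zeta\ge0$ supported in $\{|x|<1,\ 0\le t<1\}$,
\begin{equation}\label{sub}
\iint\nabla\zeta\cdot\nabla w+\ell\Lambda\int_{t=0}\zeta w\le\iint\zeta w,\qquad \ell\Lambda\ge-1 .
\end{equation}
Replace $\zeta$ by $e^t\zeta$ and put $\tilde w=e^tw$. An integration by parts gives
\[
\iint\big(\nabla\zeta\cdot\nabla\tilde w+2\zeta\partial_t\tilde w-2\zeta\tilde w\big)\le-(1+\ell\Lambda)\int_{t=0}\zeta\tilde w\le0 .
\]
So the even reflection of $\tilde w$ is a weak subsolution of $-\Delta+2\operatorname{sgn}(t)\partial_t-2$. A non-negative $H^1$ subsolution of a uniformly elliptic equation with bounded coefficients is bounded on compact subsets by a multiple of its $L^2$ norm \cite[Theorem 8.17]{GT}. With \eqref{g} we obtain
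\[
A:=\operatorname*{ess\,sup}_{\mathcal C_{1/2}}w\le C\|w\|_{L^2(\mathcal C_1)}\le C\ell^{-3/2}S\Big(\frac1{1+\Lambda_+}+\ell\Big).
\]
If $\ell\Lambda\le1$, then $\ell\le2/(1+\Lambda_+)$, and the claim follows from $|\vp(x_0)|\le A$.

If $\ell\Lambda>1$, then $A\le C\ell^{-1/2}S$. Consider
\[
P=A\Big(4|x|^2+13\Big(t-t^2+\frac1{\ell\Lambda}\Big)\Big).
\]
It satisfies $-\Delta P=2A\ge w$ in $\mathcal C_{1/2}$, $P\ge A$ on the side and top of $\mathcal C_{1/2}$, and $\partial_tP\le\ell\Lambda P$ at $t=0$. Taking $\zeta=1_{\mathcal C_{1/2}}(w-P)_+$ in \eqref{sub} gives $\iint|\nabla\zeta|^2+\ell\Lambda\int_{t=0}\zeta^2\le0$. Hence $w\le P$, and
\[
|\vp(x_0)|\le\frac{13A}{\ell\Lambda}\le C\ell^{-3/2}\frac S\Lambda .
\]
Since $\Lambda>2$ in this case, the proof is complete.
\end{proof}

\subsection{Decay of bound states: general potentials}

Put
\[
b^*(x)=\operatorname*{ess\,sup}_{\Ball_x}|b|\in[0,\infty],\qquad V_*(x)=\operatorname*{ess\,inf}_{\Ball_x}V_+ .
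\]
Recall that $\lambda=E+m$, and that $M=m$ is admissible in the Pauli case.

\begin{theorem}[\textbf{Fall-off: arbitrary magnetic field}]\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold with $M>0$, and let $(H+V)\vp=E\vp$. Let $R,\delta>0$. Suppose that one of the following holds for $|x|>R$, and define $\Theta$ accordingly.
\begin{enumerate}
\item[(1)] $V(x)\ge\lambda-\omega(|x|)$ with a measurable $0\le\omega\le M-\delta$, and
\[
\Theta(r)=\exp\Big(-\int_R^r\sqrt{M^2-\omega(s)^2}\,ds\Big).
\]
\item[(2)] $V(x)\ge\lambda$, and $\Theta(r)=r^{-1/2}e^{-Mr}$.
\item[(3)] $V(x)\ge\lambda+\delta$, and $\Theta(r)=r^{-3/2}e^{-Mr}$.
\end{enumerate}
Then for $r\ge R+1$ and almost every $x$ with $|x|\ge R+2$,
\begin{equation}\label{mainbound}
\|1_{\{|x|>r\}}\vp\|\le C\cN\,\Theta(r),\qquad
|\vp(x)|\le C\cN\,\frac{(1+b^*(x))^{3/4}}{1+V_*(x)}\,\Theta(|x|).
\end{equation}
The constant $C$ depends only on $M,\lambda,R$ and $\delta$.
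\end{theorem}

\begin{proof}
In each case
\begin{equation}\label{ut}
\sup_{0\le t\le1}\|1_{\{|x|>r\}}u(t)\|\le C\cN\Theta(r).
\end{equation}
In cases (2) and (3) this is Proposition \ref{power}. In case (1) apply Proposition \ref{agmon} with $\rho(x)=-\log\Theta(\max(|x|,R))$ and $s=-\log\Theta(r)$. Then $\{\rho>s\}=\{|x|>r\}$, and $M-W_-\ge\delta$ on this set.

Taking $t=0$ in \eqref{ut} gives the first bound. For the second, apply Proposition \ref{point} with $\Lambda=\operatorname{ess\,inf}_{\Ball_x}W$ and use \eqref{ut} with $r=|x|-1$. It remains to note that $\Theta(|x|-1)\le C\Theta(|x|)$ and $V_*(x)\le\Lambda_++|\lambda|$.
\end{proof}

\subsection{Decay of bound states: the cases $V\to\infty$ and $V\to0$}

\begin{corollary}\label{confining}
If $V(x)\to\infty$ as $|x|\to\infty$, then every bound state satisfies \eqref{mainbound} at large distances with $\Theta(r)=r^{-3/2}e^{-Mr}$.
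\end{corollary}

\begin{proof}
Case (3) of Theorem \ref{main} applies for every $E$.
\end{proof}

\begin{corollary}\label{decaying}
Let $V(x)\to0$ as $|x|\to\infty$, let $E<M-m$, and put $\mu=\sqrt{M^2-\lambda_+^2}$. Then \eqref{mainbound} holds at large distances with the following $\Theta$, and with $C$ now depending also on the tail of $V$.
\begin{enumerate}
\item[(1)] If $\lambda<0$, then $\Theta(r)=r^{-3/2}e^{-Mr}$.
\item[(2)] If $\lambda=0$ and $V\ge0$ outside a ball, then $\Theta(r)=r^{-1/2}e^{-Mr}$.
\item[(3)] If $\lambda\ge0$, then $\Theta(r)=e^{-\mu r+o(r)}$. If moreover $V(x)\ge-\alpha/|x|-O(|x|^{-1-\eps})$ at infinity, with $\alpha\ge0$ and $\eps>0$, then $\Theta(r)=r^{\alpha\lambda/\mu}e^{-\mu r}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements are cases (3) and (2) of Theorem \ref{main}. For the third, use case (1) with $R$ large and $\omega(r)=\lambda+\operatorname{ess\,sup}_{|x|\ge r}V_-(x)$. Then insert $\sqrt{M^2-(\lambda+y)^2}=\mu-\lambda y/\mu+O(y^2)$.
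\end{proof}

\begin{remark}
Under \eqref{old1} one may take $M^2=m^2-m_*$, whether or not $b=\nabla\times a$. By concavity of the square root, $m-M\le\frac12(m-\sqrt{m^2-2m_*})$. So \eqref{old2} implies $E<M-m$, and Corollary \ref{decaying} covers all the bound states treated in \cite{HIL13} for $V\to0$. In the Pauli case it covers every field and every $E<0$.
\end{remark}

\subsection{Decay of bound states: the case $M=0$}\label{massless}

This case includes the massless Pauli operator.

\begin{theorem}\label{zero}
Let Assumptions \ref{A1} and \ref{A2} hold with $M=0$. If $V\ge\lambda+\delta$ for $|x|>R$, where $R,\delta>0$, then
\[
\|1_{\{|x|>r\}}\vp\|\le\frac{153}{\delta r}\|\vp\|\qquad(r\ge4R).
\]
\end{theorem}

\begin{proof}
Let $U=\max(W,\delta)$ and $K_\eps=(K^2+\eps^2)^{1/2}$. This operator satisfies our assumptions with $M=\eps$ and the same $Q$, and $\|K_\eps-K\|\le\eps$. Put
\[
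\vp_\eps=\vp-(K_\eps+U)^{-1}(K_\eps-K)\vp .
\]
Then $\vp_\eps\to\vp$, and $(K_\eps+U)\vp_\eps=(U-W)\vp$ in form sense.

Let $f$ be a unit vector supported in $\{|x|\ge r\}$. By \eqref{ext}, Lemma \ref{flux} applies to $K_\eps$ with $t_1=0$ and
\[
v_1=e^{-tK_\eps}\vp_\eps,\qquad v_2=e^{-tK_\eps}(K_\eps+U)^{-1}f,\qquad \vartheta=\frac{12(|x|-r/2)}{r+t}.
\]
On $\Sigma$ we have $|\nabla\vartheta|^2\le153/(r+t)^2$. Also $\|v_1(t)\|\le\|\vp_\eps\|$ and $\|v_2(t)\|\le1/\delta$. Hence $|(f,\vp_\eps)|\le153\|\vp_\eps\|/(\delta r)$. Let $\eps\to0$.
\end{proof}

\section{Optimality}

Write $\Ball(z)$ for the unit ball centred at $(0,0,z)$. The symbol $\asymp$ denotes two-sided bounds as $z\to\infty$.

\begin{theorem}[\textbf{Lower bounds}]\label{sharp}
Let $a=\frac{b_0}2(-x_2,x_1,0)$ with $b_0>0$. In (1) and (2) let $b=\nabla\times a$ and $m>0$.
\begin{enumerate}
\item[(1)] For every $E<0$ there is $g>0$ such that $H-g1_{\Ball_0}$ has a bound state $\vp$ with energy $E$ and
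\[
\|1_{\Ball(z)}\vp\|\asymp
\begin{cases}
e^{-z\sqrt{m^2-(m+E)^2}}, & -m<E<0,\\
z^{-1/2}e^{-mz}, & E=-m,\\
z^{-3/2}e^{-mz}, & E<-m .
\end{cases}
\]
\item[(2)] For every $k>0$, the operator $H+|x|^k$ has a bound state with $\|1_{\Ball(z)}\vp\|\asymp z^{-k-3/2}e^{-mz}$.
\item[(3)] Let $m=0$, $E<0$ and $0<\eps<1/2$. For large $b_0$ there are a bounded field $b$ satisfying Assumption \ref{A1}, a number $g>0$, and a bound state of $H-g1_{\Ball_0}$ with energy $E$, such that $\|1_{\{|x|>r\}}\vp\|\ge cr^{-1-\eps}$ for large $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds in (1) and (2) follow from Theorem \ref{main}. We prove the lower bounds.

\medskip\noindent
\textbf{\emph{Step 1: non-negative bound states.}}
Let $\gamma=0$ in (1) and (2), and $\gamma=\frac12-\eps$ in (3). Put $\psi(x_3)=(1+x_3^2)^{-\gamma/2}$ and $b=(0,0,b_0-\psi''/\psi)$. We have $-\partial_3^2+\psi''/\psi\ge0$, and the lowest Landau level is $b_0$. So Assumption \ref{A1} holds with $M=m$ once $2b_0\ge\|\psi''/\psi\|_\infty$.

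The spin-up functions invariant under rotations about the $x_3$-axis form a subspace that reduces $K$ and every radial $V$. On it $K$ coincides with
\[
K_L=\sqrt{L+m^2},\qquad L=-\Delta+\frac{b_0^2}4(x_1^2+x_2^2)-b_0+\frac{\psi''}\psi\ge0 .
\]
On $L^2(\R^3)$ the semigroup $e^{-sL}$ preserves positivity, and by subordination so does $e^{-tK_L}$. Also $D(K_L^{1/2})\subset H^{1/2}$.

For $\lambda=E+m<m$, the operator $1_{\Ball_0}(K_L-\lambda)^{-1}1_{\Ball_0}$ is therefore compact and positivity preserving. Its largest eigenvalue $1/g$ has an eigenfunction $\phi\ge0$, which we make invariant by averaging over rotations. Then $\vp=(K_L-\lambda)^{-1}\phi\ge0$ satisfies $(K_L-g1_{\Ball_0})\vp=\lambda\vp$. In (2), $K_L+|x|^k$ has compact resolvent, and in the same way it has an invariant ground state $\vp\ge0$.

\medskip\noindent
\textbf{\emph{Step 2: part (1) for $E\ge-m$.}}
By Mehler's formula, the heat kernel of the $(x_1,x_2)$-part of $L$ is bounded below on bounded sets, uniformly in $s\ge1$. Thus for $\gamma=0$, fixed $R'$, $x\in\Ball(z)$ and $|y|\le R'$,
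\[
e^{-sL}(x,y)\ge cs^{-1/2}e^{-(z+R'+1)^2/(4s)}\qquad(s\ge1).
\]
For $\mu>0$ and real $\nu$, integration over $|s-z/(2\mu)|\le\sqrt z$ gives
\begin{equation}\label{laplace}
\int_0^\infty s^{-\nu}e^{-\mu^2s}e^{-sL}(x,y)\,ds\ge cz^{-\nu}e^{-\mu z}.
\end{equation}
If $0<\lambda<m$, put $\mu^2=m^2-\lambda^2$ and use
\[
(K_L-\lambda)^{-1}=(K_L+\lambda)^{-1}+2\lambda(L+\mu^2)^{-1}.
\]
The first term preserves positivity, and \eqref{laplace} with $\nu=0$ bounds the second from below. If $\lambda=0$, use $K_L^{-1}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s(L+m^2)}ds$ and $\nu=1/2$.

\medskip\noindent
\textbf{\emph{Step 3: the remaining cases.}}
Let $\eta_z\in C_0^\infty(\Ball(z))$ be a translate of a fixed non-zero radial function $\eta\ge0$. Outside $\Ball(z)$,
\[
K_L\eta_z(y)=-\int j(x,y)\eta_z(x)\,dx,\qquad j(x,y)=\frac1{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-m^2s}e^{-sL}(x,y)\,ds\ge0 .
\]
Choose $R'$ with $\int_{|y|\le R'}\vp>0$. We have $(K_L\eta_z,\vp)+(\eta_z,W\vp)=0$, and $\|K_L\eta_z\|$ is bounded in $z$. Hence
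\begin{equation}\label{lower}
\inf_{x\in\Ball(z),\,|y|\le R'}j(x,y)\le C\big(1+\sup_{\Ball(z)}|V|\big)\|1_{\Ball(z)}\vp\| .
\end{equation}
Together with \eqref{laplace} for $\nu=3/2$, this proves (2) and the last case of (1).

In (3), the heat kernel of $-\partial_3^2+\psi''/\psi$ is $\psi(x_3)\psi(y_3)p_s(x_3,y_3)$, where $p_s$ is the heat kernel of the weighted line $(\R,\psi^2dx)$. Since $2\gamma<1$, $\psi^2$ is a Muckenhoupt $A_2$ weight. The weighted line is therefore doubling and satisfies the Poincar\'e inequality. These two properties imply \cite[Chapter 5]{SC}
\[
p_s(x_3,y_3)\ge c\,e^{-C(x_3-y_3)^2/s}\Big(\int_{y_3-\sqrt s}^{y_3+\sqrt s}\psi^2\Big)^{-1}.
\]
For $z^2\le s\le2z^2$ and $x,y$ as in \eqref{lower}, this gives $e^{-sL}(x,y)\ge cz^{\gamma-1}$. So $j(x,y)\ge cz^{\gamma-2}$, and $\|1_{\Ball(z)}\vp\|\ge cz^{\gamma-2}$. Summing the squares over disjoint balls gives $\|1_{\{|x|>r\}}\vp\|\ge cr^{\gamma-3/2}=cr^{-1-\eps}$.
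\end{proof}

\begin{remark}
Compared with the field-free behaviour $|x|^{-5/2}e^{-m|x|}$, an arbitrarily weak constant field costs exactly one power of $|x|$. Part (2) also shows that a confining potential does not in general give a rate larger than $m$. The arXiv version of \cite{HIL13} asserts decay at every exponential rate when $V\to\infty$. With its Kato condition read as a condition on $V_-$, that assertion cannot hold as stated, since the field in (2) may be taken small and rotated into any direction.
\end{remark}

\begin{remark}
The exponent $3/4$ in Proposition \ref{point} cannot be lowered. Loss and Yau \cite{LY} constructed a smooth $a$ with bounded $\nabla\times a$ and a nowhere vanishing $\phi\in\HH$ with $\sigma\cdot(p-a)\phi=0$. The functions $\ell^{-3/2}\phi(x/\ell)$ have constant norm, and they are bound states with $V=0$ and $E=0$ for fields of size $\ell^{-2}$.

Two questions of optimality are left open. We have not shown that a single field can saturate the factor $(1+b^*)^{3/4}$ in \eqref{mainbound} along a sequence tending to infinity. Also, the field in Theorem \ref{sharp}(3) is not $\nabla\times a$. So the power $r^{-1}$ in Theorem \ref{zero} is optimal under Assumption \ref{A1}, but we do not know whether it is optimal in the massless Pauli case.
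\end{remark}

\end{document}
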